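# Characterizing randomized Byzantine consensus in directed networks with private links

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Byzantine consensus, the honest nodes of a network must agree on one of their input bits while the other nodes behave arbitrarily. The directed networks that support deterministic consensus are known, as are those that support consensus with digital signatures. This work addresses randomized protocols with private links, no trusted set-up, and arbitrarily small error. We give two combinatorial characterizations, each valid for every directed graph and every family of possible faulty sets. The first covers exact consensus in asynchronous networks, and the second covers synchronous networks. When the relevant condition fails, every protocol errs with probability at least 1/3. Both conditions are strictly weaker than the deterministic one, and they differ from each other already for a single fault.

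## I. Introduction

Byzantine consensus [1] is a basic tool in replicated computation, broadcast, and secure multiparty computation. For undirected networks its requirements are well understood. Tolerating $f$ faults among $n$ nodes takes $n>3f$ and vertex connectivity above $2f$ [2], [3], and randomization does not lower these thresholds (see, e.g., [4], [5]).

Directed networks were treated much later. Tseng and Vaidya [6] characterized those that support deterministic synchronous consensus and left the asynchronous problem open. Sakavalas, Tseng, and Vaidya [7] recast that condition as *3-reach* and showed that it also characterizes deterministic asynchronous *approximate* consensus. Vaidya and Tseng [8] recently found the conditions for nodes that hold digital signatures, again for exact synchronous and approximate asynchronous consensus. Exact asynchronous consensus requires randomization [9], and none of these works treats randomized protocols.

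We study randomized protocols with private links. If the adversary reads all links, 3-reach remains the answer (Appendix B). Privacy changes the problem, because an edge that points in the wrong direction can still carry an authentication key. For one sender and one receiver, this effect was identified by Desmedt and Wang [10] and characterized by Srinathan and Rangan [11], Shankar et al. [12], and Mehta, Agrawal, and Srinathan [13]. Those results do not settle consensus, which can be possible even when some pairs of nodes cannot communicate reliably [6]. To our knowledge, both of the following questions were open.

**Question 1 (Asynchronous consensus).** *Which directed networks with private links support exact asynchronous Byzantine consensus with arbitrarily small error?*

**Question 2 (Synchronous consensus).** *Which do so when communication proceeds in rounds?*

We answer both. The following examples, verified in Appendix A, illustrate the main ideas.

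• **Asynchronous networks.** Place $n>3f$ nodes on a cycle and give each an edge to the next $f+1$ nodes. Deterministic consensus is impossible, since it requires in-degree $2f+1$ [6]. Randomized consensus is possible, because keys make every edge useful in both directions. In general, a key helps only if its holder has some route to the node that must be convinced. This leads to **alternating sets**, and Theorem 3.1 states that consensus is possible exactly when certain pairs of these sets intersect.

• **Synchronous networks.** With rounds, a missing message is evidence of a fault, and fewer edges suffice. A second effect involves two receivers at once. Let $a,b,c$ be fully connected, give each an edge to a node $x$, and add the path $x\to p\to b$. The faulty nodes lie within one of $\{a\}$, $\{b\}$, $\{c,p\}$. If a message from $x$ fails to reach $a$, then $a$ cannot tell whether $b$ or $p$ blocked it. However, $b$ can check the part of the route that leads to it, and consensus turns out to be possible. We record such checked segments as **virtual edges**. Theorem 4.1 states that consensus is possible exactly when the network has no **split**, a pair of sets that is closed in a sense that accounts for these edges.

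Section II presents the model. Sections III and IV answer Questions 1 and 2, and Section V concludes.

## II. Model

• **Instance:** An instance $\mathcal I=(G,\mathcal F)$ consists of a directed graph $G=(V,E)$ on $n$ nodes and an adversary structure $\mathcal F$ [14]. The latter is a nonempty family of proper subsets of $V$ that is closed under taking subsets. The threshold structure $\mathcal F_f$ consists of the sets of size at most $f$. All nodes know $\mathcal I$. Two nodes are *adjacent* if an edge joins them in either direction. Paths are directed unless stated otherwise.

• **Protocols and adversary:** Each node has an input bit and an independent private random tape. It sends only on its outgoing edges and knows the edge on which each message arrives. A computationally unbounded adversary knows the inputs and controls a set $F^*\in\mathcal F$, chosen before the run. The other nodes are *honest*. Of a message between two honest nodes, the adversary learns only the edge, the time, and the length.

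• **Timing:** In the *synchronous* model, messages arrive in the round in which they are sent. The adversary may inspect what it receives in a round before choosing its own messages for that round. In the *asynchronous* model, the adversary orders the deliveries, and must eventually deliver every message between honest nodes. The *lock-step* schedule delivers, in each round, all messages sent before that round, ordered by sender and then by time of sending.

**Definition 2.1 (Feasibility).** A protocol has error $\epsilon$ if, for all inputs and adversaries, the following hold with probability at least $1-\epsilon$.

- **Termination:** Every honest node outputs a bit.
- **Agreement:** These bits are equal.
- **Validity:** Their value is the input of some honest node.

Instance $\mathcal I$ is *feasible* if it has a protocol with error $\epsilon$ for every $\epsilon>0$.

Questions 1 and 2 ask which instances are feasible in the asynchronous and synchronous models, respectively. Asynchronous feasibility implies synchronous feasibility, since a protocol can be run in lock-step.

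## III. Answering Question 1

### A. Preliminary notation and definitions

For $u\notin A$, let $\mathsf{reach}_u(A)$ be the set of nodes with a path to $u$ in $G-A$, including $u$. The 3-reach condition [7] requires
$$\mathsf{reach}_{u_0}(F\cup F_0)\cap\mathsf{reach}_{u_1}(F\cup F_1)\neq\emptyset$$
for all $F,F_0,F_1\in\mathcal F$ and all $u_i\notin F\cup F_i$.

An *alternating path* may traverse each edge in either direction. A *source component* is a strongly connected component that no edge enters from outside.

**Definition 3.1 (Alternating set).** For $A,B\in\mathcal F$ and $u\notin A\cup B$, the set $\mathsf{alt}_u(A,B)$ consists of the nodes joined to $u$ by an alternating path that lies inside $\mathsf{reach}_u(A)\setminus B$.

Paths of this kind appear as weak paths in the work on message transmission [11]–[13].

**Definition 3.2 (Alternating condition).** Instance $\mathcal I$ satisfies the *alternating condition* if
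$$\mathsf{alt}_u(A,B)\cap\mathsf{alt}_v(A',B')\neq\emptyset\qquad\text{whenever } A=A'\text{ or }B=B'.$$
Here $A,B,A',B'$ range over $\mathcal F$, with $u\notin A\cup B$ and $v\notin A'\cup B'$.

Since $\mathsf{reach}_u(A\cup B)\subseteq\mathsf{alt}_u(A,B)$, 3-reach implies this condition.

### B. Statement of main theorem for Section III

**Theorem 3.1.** *Instance $\mathcal I$ is asynchronously feasible if and only if it satisfies the alternating condition. If the condition fails, every protocol has error at least $1/3$.*

The protocol uses three consequences of the condition.

**Lemma 3.1.** *Under the alternating condition, the following hold for all $A,B,C\in\mathcal F$.*

1. *$G-A$ has a unique source component $S_A$.*
2. *$S_A\cap S_B\not\subseteq C$. In particular, $S_A\not\subseteq B\cup C$.*
3. *$S_A\setminus B\subseteq\mathsf{alt}_u(A,B)$ for every $u\notin A\cup B$.*

*Proof.* If $s$ lies in a source component of $G-A$, that component equals $\mathsf{alt}_s(A,A)$. Any two source components therefore intersect, which proves (1). It follows that $S_A\subseteq\mathsf{reach}_u(A)$ for every $u\notin A$.

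No two members of $\mathcal F$ cover $V$. Indeed, if $A\cup C=V$, then for $u\notin A$ and $v\notin C$ the sets $\mathsf{alt}_u(A,\emptyset)$ and $\mathsf{alt}_v(C,\emptyset)$ are disjoint. We may thus pick $u\notin A\cup C$. The set $\mathsf{alt}_u(A,C)$ avoids $C$ and meets $S_A$, so there is a node $s\in S_A\setminus C$. Likewise there is a node $s'\in S_B\setminus C$. The sets $\mathsf{alt}_s(A,C)\subseteq S_A\setminus C$ and $\mathsf{alt}_{s'}(B,C)\subseteq S_B$ intersect. This proves (2), whose second part follows because $S_B$ avoids $B$.

For (3), let $s\in S_A\setminus B$. The set $\mathsf{alt}_s(A,B)$ lies in $S_A\setminus B\subseteq\mathsf{reach}_u(A)\setminus B$, is connected by alternating paths, and meets $\mathsf{alt}_u(A,B)$. It is therefore contained in $\mathsf{alt}_u(A,B)$. ∎

For threshold structures, (1) and (2) amount to the condition of [8] for asynchronous approximate consensus with signatures. Property (3) will let us do without signatures.

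### C. The pad test

The following subroutine lets a node $s$ send a single signal to a node $u$. It adds consecutive pads along an alternating path, as in the padding protocol of Langberg and Effros [15]. There the sums hide a message from a cut vertex, and here they prevent forgery.

**Protocol 3.1 (Pad test for $s,u,A,B$).** Let $s\in\mathsf{alt}_u(A,B)$ with $s\ne u$. Fix a simple alternating path $s=v_0,v_1,\dots,v_p=u$ in $\mathsf{reach}_u(A)\setminus B$, and fix a path in $G-A$ from each $v_j$ to $u$. Addition is in $\mathbb K=GF(2^\kappa)$.

- For $1\le j\le p$, the tail of the edge between $v_{j-1}$ and $v_j$ draws a uniform pad $k_j\in\mathbb K$ and sends it to the head.
- For $1\le j<p$, node $v_j$ sends $\sigma_j=k_j+k_{j+1}$ to $u$ along its fixed path.
- To *fire* the test, $s$ sends $\sigma_0=k_1$ to $u$ along its fixed path, once it holds $k_1$.
- When $u$ holds $k_p$ and values $\hat\sigma_0,\dots,\hat\sigma_{p-1}$, it evaluates the test. The test *passes* if $\sum_j\hat\sigma_j=k_p$.

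Messages are labeled by their test and index. For each label, a node uses only the first well-formed message from the prescribed predecessor.

**Claim 3.1.** *If $F^*=A$ and $s$ fires, the test eventually passes. If $F^*=B$, the test passes before $s$ fires with probability at most $2^{-\kappa}$.*

*Proof.* If $F^*=A$, all participants are honest and the sum telescopes to $k_p$.

If $F^*=B$, the pads travel only between honest nodes. Until $s$ fires or $u$ evaluates the test, the run depends on the pads only through $\sigma_1,\dots,\sigma_{p-1}$. The map $(k_1,\dots,k_p)\mapsto(\sigma_1,\dots,\sigma_{p-1},k_p)$ is a bijection, so $k_p$ is uniform and independent of these values. The single evaluation thus succeeds before firing with probability at most $2^{-\kappa}$. ∎

### D. Proof of Theorem 3.1

We first prove **achievability**. Call the sets $S_A$ *quorums*, and write $S^*=S_{F^*}$.

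Let $\mathcal M$ be a finite set of messages. For each $\mu\in\mathcal M$, set up an independent pad test for every $(s,u,A,B)$ with $s\in S_A\setminus B$, $u\notin A\cup B$, and $s\ne u$. Lemma 3.1(3) permits this.

Node $s$ *announces* $\mu$ by firing all its tests for $\mu$. Node $u$ *accepts* $\mu$ from $s$ once, for some $A$ with $s\in S_A$ and $u\notin A$, the tests have passed for every $B\in\mathcal F$ that avoids $s$ and $u$. A node accepts its own announcements at once.

Apply Claim 3.1 with $B=F^*$ and with $A=F^*$. Except with probability $n^2|\mathcal M||\mathcal F|2^{-\kappa}$, we obtain:

- **(C1)** An honest node accepts $\mu$ from an honest $s$ only after $s$ announces $\mu$.
- **(C2)** Every honest node eventually accepts every announcement of a node in $S^*$.

On top of these announcements we run the binary-value broadcast of Mostéfaoui, Moumen, and Raynal [16], with quorums in place of thresholds (cf. [17]).

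**Protocol 3.2 (Filter).** Node $u$ has an input $x\in\{0,1,\bot\}$. Each call uses its own labels.

1. Announce $\mathtt{echo}(x)$. Also announce $\mathtt{echo}(y)$ once the set of nodes from which $\mathtt{echo}(y)$ has been accepted is not in $\mathcal F$.
2. *Approve* $y$ once $\mathtt{echo}(y)$ has been accepted from a whole quorum. Announce $\mathtt{vote}(y)$ for the first approved value only.
3. Wait for a quorum $Q$ and approved values $(y_s)_{s\in Q}$ such that $\mathtt{vote}(y_s)$ has been accepted from each $s\in Q$. Set $W_u=\{y_s:s\in Q\}$. Return $y$ if $W_u=\{y\}$, and return $\bot$ otherwise.

Nodes keep executing Steps 1 and 2, and all pad tests, after returning.

**Claim 3.2.** *Assume (C1) and (C2). For honest $u,v$ that return:*

- *(a) every member of $W_u$ is the input of an honest node;*
- *(b) $W_u\cap W_v\neq\emptyset$.*

*Moreover, (c) if all honest nodes call Filter, with at most two distinct inputs, then all of them return.*

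*Proof.* (a) A quorum contains an honest node, so an approved value was echoed by an honest node. Every set outside $\mathcal F$ also contains an honest node. Hence the first honest node to echo the value had it as its input.

(b) By Lemma 3.1(2), two quorums share an honest node, and that node votes only once.

(c) Divide $S^*$ according to the inputs. By Lemma 3.1(2), the part with some input $y$ is not in $\mathcal F$. By (C2), all honest nodes echo $y$, then approve $y$, and hence vote.

Suppose that an honest node approves $y'$ through a quorum $Q$. The nodes of $Q\cap S^*$ have echoed $y'$, and $Q\cap S^*\notin\mathcal F$ by Lemma 3.1(2). So all honest nodes eventually echo and approve $y'$. Every honest node therefore completes Step 3, at the latest with the quorum $S^*$. ∎

The consensus protocol uses local coins, following Ben-Or [18]. Each node starts with its input as $x$ and performs $R$ iterations of
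$$y\leftarrow\mathrm{Filter}(x),\qquad z\leftarrow\mathrm{Filter}(y),\qquad x\leftarrow\begin{cases}z,& z\neq\bot,\\ \text{a fresh coin},& z=\bot.\end{cases}$$
It then outputs $x$. This uses $|\mathcal M|=12R$ messages.

Assume (C1) and (C2). By (b), the honest values $y$ in an iteration include at most one bit. By (c) and induction, all iterations complete. By (a), once the honest nodes are unanimous they keep their value. This gives termination and validity.

For agreement we use the binding argument of [19]. Let $u$ be the first honest node to return from the second call in iteration $r$. Let $b_r$ be the smallest bit in $W_u$, and let $b_r=0$ if there is no such bit or no such node. By (a), $W_u$ contains at most one bit. By (b), every honest value $z\ne\bot$ lies in $W_u$, and so equals $b_r$. The iteration thus ends in unanimity if all its coins equal $b_r$.

Sample all coins in advance. No coin of iteration $r$ or later is used before $b_r$ is determined. Conditioned on the earlier coins and all other randomness, the $n$ coins of iteration $r$ therefore equal $b_r$ with probability $2^{-n}$. The total error is at most
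$$(1-2^{-n})^R+12Rn^2|\mathcal F|\,2^{-\kappa}.$$
Choosing $R$ and then $\kappa$ makes this arbitrarily small.

We turn to the **converse**. Fix a protocol with error $\epsilon$. For an input vector $\mathbf x$, let $\mathcal R(A,\mathbf x)$ be the lock-step run in which $A$ is faulty and sends nothing.

**Lemma 3.2.** *Let $L=\mathsf{alt}_u(A,B)$ and $T\geq1$. Suppose that $F^*=B$ and that the nodes of $L$ have inputs as in $\mathbf x$. For $T$ rounds, the adversary can give $L$ the same joint distribution of views as in $\mathcal R(A,\mathbf x)$. It sends and postpones messages only on edges into $L$, and its strategy works whatever the honest nodes outside $L$ do.*

*Proof.* Let $P=\mathsf{reach}_u(A)\setminus L$. Every edge that enters $L\cup P$ comes from $A$. By the definition of $L$, every node of $P$ adjacent to $L$ lies in $B$.

The adversary runs copies of the nodes of $P$ in lock-step, with inputs from $\mathbf x$, fresh tapes, and no messages from $A$. Messages from $L$ to $P$ arrive at faulty nodes, which pass them to the copies. Messages from the copies to $L$ are sent by faulty nodes. On an edge from $A$ to $L$, the adversary sends nothing if the tail is faulty, and otherwise postpones delivery until after round $T$. For $T$ rounds, $L$ and the copies then form the same system as $L\cup P$ in $\mathcal R(A,\mathbf x)$. Afterwards the adversary delivers everything in lock-step. ∎

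Suppose that the alternating condition fails, and let $\eta>0$. There are two cases.

*Case 1: the sets $L_i=\mathsf{alt}_{u_i}(A_i,B)$, $i=0,1$, are disjoint.* In $\mathcal R(A_i,(i,\dots,i))$, node $u_i$ outputs $i$ within $T$ rounds with probability at least $1-\epsilon-\eta$, for $T$ large enough. Let $B$ be faulty, give $L_i$ the input $i$, and apply Lemma 3.2 to both sets at once. Nodes $u_0$ and $u_1$ disagree with probability at least $1-2\epsilon-2\eta$. Hence $1-2\epsilon-2\eta\le\epsilon$.

*Case 2: the sets $L_i=\mathsf{alt}_{u_i}(A,B_i)$ are disjoint.* Let $\mathbf x$ equal $i$ on $L_i$. In $\mathcal R(A,\mathbf x)$, nodes $u_0$ and $u_1$ output the same bit within $T$ rounds with probability at least $1-\epsilon-\eta$, for $T$ large enough. In that event, some $u_i$ outputs $1-i$.

By Lemma 3.2, the view of $u_i$ in these rounds can be reproduced with $B_i$ faulty and all honest inputs equal to $i$. So $u_i$ outputs $1-i$ in these rounds with probability at most $\epsilon$. Hence $1-\epsilon-\eta\le2\epsilon$.

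In both cases, letting $\eta\to0$ gives $\epsilon\ge1/3$. ∎

## IV. Answering Question 2

The classical attack on consensus [3] involves three candidate faulty sets $F,F_0,F_1$. The faulty set $F$ convinces a node $u_0$ that $F_0$ is faulty and all honest inputs are $0$. It also convinces a node $u_1$ that $F_1$ is faulty and all honest inputs are $1$. With private links, deceiving $u_i$ requires deceiving a whole set $L_i$ around it. We show that the attack works when the two sets can be kept disjoint. Otherwise, one of $u_0,u_1$ can always refute the story it is told, and this suffices for consensus.

### A. Preliminary notation and definitions

A *frame* is a triple $(F,F_0,F_1)$ of members of $\mathcal F$, not necessarily distinct. A *pair* for the frame consists of nonempty sets $L_i\subseteq V\setminus(F\cup F_i)$, $i=0,1$.

**Definition 4.1 (Virtual edges).** The graph $H$ of a pair is $G-F$ together with the following edges. For $j\in\{0,1\}$ and distinct $x,x'\in L_j$, there is a *virtual edge* $(x,x')$ of *index* $j$ whenever $x$ has a path to $x'$ in $G-F_j$.

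**Definition 4.2 (Split).** A node $z\notin L_i\cup F\cup F_i$ is *eligible* for $L_i$ if it is adjacent in $G$ to a node of $L_i$ and has a path to $L_i$ in $G-F_i$ or in $H$. A *split* is a pair of disjoint sets $L_0,L_1$, for some frame, such that no node is eligible for either set.

### B. Statement of main theorem for Section IV

**Theorem 4.1.** *Instance $\mathcal I$ is synchronously feasible if and only if it has no split. Without a split, error $\epsilon$ is achievable in $O(n^3|\mathcal F|\log(1/\epsilon))$ rounds, with communication polynomial in $n$, $|\mathcal F|$, and $\log(1/\epsilon)$. With a split, every protocol has error at least $1/3$.*

The condition can be tested in time polynomial in $n$ and $|\mathcal F|$. For each frame and each choice of $u_0,u_1$, start from $(\{u_0\},\{u_1\})$ and add eligible nodes until the sets meet or form a split. If the current pair lies inside a split, it still does after an eligible node is added. The search therefore finds a split whenever one exists.

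### C. The collection protocol

Fix a frame and nodes $u_i\notin F\cup F_i$. All strings have publicly fixed lengths, and a missing or malformed message is read as the zero string.

We use polynomial authentication tags in the style of [20]. For $k=(a,b)\in\mathbb K^2$ and $m\in\mathbb K^\ell$, let
$$h_k(m)=b+\sum_{t=1}^{\ell}m_ta^t .$$
For $m'\neq m$ of the same length, $h_k(m')-h_k(m)$ is a nonconstant polynomial in $a$ of degree at most $\ell$. Also, for uniform $k$, the tag $h_k(m)$ is independent of $a$. This yields two bounds.

- **(H1)** Two fixed distinct strings receive the same tag with probability at most $\ell2^{-\kappa}$.
- **(H2)** Given only $(m,h_k(m))$, one produces a correctly tagged string $m'\ne m$ with probability at most $\ell2^{-\kappa}$.

**Definition 4.3 (Collection).** Let $(L_0,L_1)$ be a pair with $u_i\in L_i$. Each $y\in L_i$ holds a *report* $m_{y,i}$, which is a possibly empty string over $\mathbb K$. In a *collection protocol*, $u_i$ obtains for each $y\in L_i$ an estimate of $m_{y,i}$, which may be $\bot$. It may also raise *alarm $i$*. The protocol has error $\delta$ if, for all reports (even if known to the adversary) and all adversaries, the following hold except with probability $\delta$.

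- If $F^*=F$, then some alarm is raised or all estimates are correct.
- For $j=0,1$: if $F^*=F_j$, then alarm $j$ is not raised, and every estimate of $u_j$ is correct or $\bot$.

The pair $(\{u_0\},\{u_1\})$ has a trivial collection protocol with error $0$. We now add one eligible node at a time.

**Protocol 4.1 (Adding $z$ to $L_i$).** Let $z$ be eligible for $L_i$ and hold the report $m$. Fix $y\in L_i$ adjacent to $z$. Fix a simple path $\pi$ from $z$ to some $y'\in L_i$ that lies in $G-F_i$ (type 1) or in $H$ (type 2).

1. The tail of an edge between $z$ and $y$ draws a uniform key $k$ and sends it to the head.
2. Node $z$ sends $c=(m,h_k(m))$ along $\pi$, hop by hop, and $y'$ receives $c'$. A virtual edge $(x,x')$ of index $j$ is traversed as follows.
   - Node $x$ sends its current string $c_x$ along a fixed path in $G-F_j$, and $x'$ receives $c_{x'}$.
   - Afterwards, $x$ draws a fresh key $r$ and sends it along the same path, and $x'$ receives $r'$.
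   - Node $x$ appends the record $(r,h_r(c_x))$ to $m_{x,j}$. Node $x'$ appends $(r',h_{r'}(c_{x'}))$ to $m_{x',j}$.
3. Node $y'$ appends $c'$ to $m_{y',i}$, and $y$ appends $k$ to $m_{y,i}$. The nodes run the collection protocol for $(L_0,L_1)$ on the extended reports. Its alarms remain raised, and its estimates are parsed into their parts. Every part of $\bot$ is $\bot$.
4. For $j=0,1$, node $u_j$ raises alarm $j$ if it has obtained both records of some virtual edge of index $j$ and they differ.
5. If the estimate of $c'$ or of $k$ is $\bot$, node $u_i$ estimates $m$ by $\bot$. Otherwise it checks the tag. If the check passes, it uses the tagged string as its estimate of $m$. If the check fails, it uses $\bot$, and it raises alarm $i$ if $\pi$ has type 1.

**Claim 4.1.** *Protocol 4.1 is a collection protocol for the enlarged pair. If its reports have total length $N$, those in Step 3 have total length at most $N+6n$. The extension adds $O(n^2)$ rounds and at most $n(N+1)2^{-\kappa}$ to the error.*

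*Proof.* The tag and the key $k$ add three field elements, and each of at most $n-1$ virtual edges adds six. Each hop takes $O(n)$ rounds.

Conditioned on Steps 1 and 2, the extended reports are fixed, so the guarantee of the inner protocol applies. Assume that it holds. We exclude two more events.

- $F^*\in\{F,F_i\}$, and $c'$ is a string other than $m$ with a correct tag under $k$. Here $z$, $y$, and $y'$ are honest, and before Step 3 the key affects the run only through $c$. By (H2), this event has probability at most $N2^{-\kappa}$.
- $F^*=F$, and some virtual edge has $c_x\ne c_{x'}$ but $h_r(c_x)=h_r(c_{x'})$. The key $r$ is drawn after both strings are fixed. By (H1), this event has probability at most $(n-1)(N+1)2^{-\kappa}$.

Suppose that $F^*=F$ and no alarm is raised. All inner estimates are then correct, so only the estimate of $m$ is in question. If $\pi$ has type 1, the check in Step 5 passed, and so the estimate is $m$. If $\pi$ has type 2, its ordinary edges join honest nodes. On each virtual edge the two records agree, so $r'=r$ and then $c_{x'}=c_x$. Hence $c'=c$, and again the estimate is $m$.

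Suppose that $F^*=F_j$. The inner protocol does not raise alarm $j$, and the inner estimates of $u_j$ are correct or $\bot$. A virtual edge of index $j$ is traversed along an honest path, so its two records agree and Step 4 does not raise alarm $j$. If $j\ne i$, we are done.

If $j=i$, any check in Step 5 is applied to the true $c'$ and $k$, so the estimate is $m$ or $\bot$. For type 1, the path $\pi$ is honest, so $c'=c$ and the check does not fail. For type 2, Step 5 never raises an alarm. ∎

**Lemma 4.1 (Alarm protocol).** *Suppose that $\mathcal I$ has no split and that every node holds a bit. For every frame and all $u_i\notin F\cup F_i$, there is a protocol with $O(n^3)$ rounds and messages of $O(n^2\kappa)$ bits such that, except with probability $6n^42^{-\kappa}$:*

- *(a) if $F^*=F$, at least one of the two alarms is raised;*
- *(b) for $i=0,1$, if $F^*=F_i$ and all honest nodes hold $i$, alarm $i$ is not raised.*

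*Proof.* Start from $(\{u_0\},\{u_1\})$. While the two sets are disjoint, some node is eligible, and we add it. After fewer than $n$ steps the sets share a node $w$, which lies outside $F\cup F_0\cup F_1$.

Run the resulting collection protocol. Node $w$ reports its bit to both $u_0$ and $u_1$, and all other reports are empty. In addition, $u_i$ raises alarm $i$ if its estimate of that bit is $1-i$. Both assertions follow from Definition 4.3. At every level $N+1\le6n^2$, so Claim 4.1 gives the stated bounds. ∎

### D. Proof of Theorem 4.1

We first prove **achievability**. For $F\in\mathcal F$, two distinct source components of $G-F$ would form a split for the frame $(F,F,F)$. So $G-F$ has a spanning tree directed away from some root.

Each node maintains a bit, initially its input. As in [6], there is one phase for each $F\in\mathcal F$.

1. Run the alarm protocol on the current bits, in parallel and with independent keys, for all $F_0,F_1\in\mathcal F$ and all $u_i\notin F\cup F_i$.
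2. A node $u\notin F$ *supports* the bit $1-i$ if the following holds for every $F_i\in\mathcal F$ with $u\notin F_i$: node $u$ raised alarm $i$ in some instance with this $F_i$ and with $u_i=u$.
3. The root tosses a coin and sends it down the tree. A node $u\notin F$ adopts the bit it receives if it supports that bit. All other nodes keep their bits.

The nodes perform $\lambda$ sweeps through all phases and then output their bits.

Lemma 4.1 applies to each instance separately, since the other instances can be regarded as part of the adversary. Assume that all instances satisfy its assertions.

If all honest nodes hold $i$, take $F_i=F^*$ in Step 2. By (b), no honest node supports $1-i$. Every phase therefore preserves unanimity, which gives validity.

Now consider a phase with $F=F^*$. We claim that some bit is supported by all honest nodes. Otherwise, for each $i$ there are a set $F_i$ and a node $u_i\notin F\cup F_i$ that never raised alarm $i$ with this $F_i$. The instance with these parameters raised neither alarm, contradicting (a).

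The coin is tossed after the supports are fixed, and it travels on an honest tree. It equals a commonly supported bit with probability at least $1/2$, and then all honest nodes adopt it. The total error is at most
$$2^{-\lambda}+6\lambda n^6|\mathcal F|^3\,2^{-\kappa}.$$
Taking $\lambda=\lceil\log_2(2/\epsilon)\rceil$ and $\kappa=O(\log(n|\mathcal F|/\epsilon))$ gives the stated bounds.

We turn to the **converse**. Let $(L_0,L_1)$ be a split, and fix a protocol with error $\epsilon$. Let $P_i$ be the set of nodes outside $L_i$ that have a path to $L_i$ in $G-F_i$. Every edge that enters $L_i\cup P_i$ comes from $F_i$. Since no node is eligible:

- **(S1)** Every in-neighbor of $L_i$ lies in $L_i\cup F\cup F_i$.
- **(S2)** Every out-neighbor of $L_i$ in $P_i$ lies in $F$.

In the manner of [3], we build a system $\Sigma$ of processes. Each runs the program of one node with an independent tape. There is a *real* process $v$ for each $v\notin F$, with input $1$ if $v\in L_1$ and input $0$ otherwise. For $i=0,1$ and each $v\in P_i$, there is also a *ghost* $v^i$ with input $i$.

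For each edge $(w,v)$, the processes of $v$ receive their messages over the following *wires*.

- The real process $v$ receives from the real $w$ if $w\notin F$. It receives from $w^i$ if $v\in L_i$ and $w\in F\setminus F_i$. Otherwise the wire is silent.
- The ghost $v^i$ receives from the real $w$ if $w\in L_i$, and from $w^i$ if $w\in P_i$. The wire is silent if $w\in F_i$.

We realize parts of $\Sigma$ in three executions.

*The execution with $F^*=F$.* The honest nodes play the real processes, and the adversary runs all ghosts. A wire from a ghost to a real process corresponds to an edge out of $F$, so the adversary can send on it. By (S2), a wire from a real process to a ghost corresponds to an edge into $F$, so the adversary can read it. The real processes of $\Sigma$ therefore disagree with probability at most $\epsilon$.

*The execution with $F^*=F_i$ and all honest inputs $i$.* The honest nodes of $L_i\cup P_i$ play the set $N_i$, which consists of the real processes of $L_i$ and the ghosts of index $i$. The adversary runs the set $Q_i$ of all other processes that have a chain of wires to $N_i$. Every non-silent wire into $N_i\cup Q_i$ starts in $N_i\cup Q_i$.

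Consider an edge $(w,v)$ with $v\in L_i\cup P_i$. If $w\notin F_i$, then $w\in L_i\cup P_i$, and by (S1) the wire into $N_i$ comes from the process that $w$ plays. If $w\in F_i$, the wire is silent or comes from $Q_i$, and the adversary supplies its messages.

It remains to show that the adversary can read every wire from $N_i$ to $Q_i$. Ghosts of index $i$ send only to $N_i$, and real processes of $L_i$ never send to ghosts of index $1-i$. Such a wire therefore runs from $L_i$ to a real process $v\notin L_i$.

Since ghosts of index $i$ receive only from $N_i$, there is a chain of wires from $v$ to a real process of $L_i$. Any maximal stretch of ghosts in this chain has a single index $j$. It is entered from $L_j$, exits into $L_j$, and follows a walk in $G-F_j$. It can thus be replaced by a virtual edge, or deleted if its two ends coincide.

Hence $v$ has a path to $L_i$ in $H$. Node $v$ is adjacent to $L_i$, lies outside $L_i\cup F$, and is not eligible. So $v\in F_i$, and the adversary can read the wire.

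The nodes of $L_i$ thus have the same distribution of views in this execution as in $\Sigma$. Fix $u_i\in L_i$. By validity, $u_i$ outputs $i$ in $\Sigma$ with probability at least $1-\epsilon$. So $u_0$ and $u_1$ disagree in $\Sigma$ with probability at least $1-2\epsilon$. The first execution gives $1-2\epsilon\le\epsilon$, that is, $\epsilon\ge1/3$. ∎

## V. Conclusions and open problems

We have characterized the directed networks with private links that support randomized Byzantine consensus, in both timing models. Together with Appendix A, the theorems give
$$\text{3-reach}\ \Longrightarrow\ \text{asynchronous feasibility}\ \Longrightarrow\ \text{synchronous feasibility},$$
and neither implication can be reversed, even for $\mathcal F_1$. The adversaries in our converse proofs only run $O(n)$ copies of the nodes' programs, so computational assumptions without a set-up do not enlarge either class.

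We have not optimized complexity. The asynchronous protocol uses exponentially many iterations in $n$. The synchronous protocol is polynomial in $|\mathcal F|$, which for $\mathcal F_f$ gives a polynomial bound in $n$ when $f$ is constant. Finding faster protocols under the same graph conditions remains open.

## Appendix

### A. The examples

**Example 1 (Asynchronously feasible without 3-reach).** Let $f\ge1$, $n>3f$, and $\mathcal F=\mathcal F_f$. Take $V=\mathbb Z_n$, with edges from $v$ to $v+1,\dots,v+f+1$.

After deleting at most $f$ nodes, each survivor has an edge to the next survivor. So $\mathsf{reach}_u(A)=V\setminus A$. Deleting at most $2f$ nodes creates at most one gap of more than $f$ consecutive nodes. So $\mathsf{alt}_u(A,B)=V\setminus(A\cup B)$, and the alternating condition follows from $n>3f$. The in-degree is $f+1$, whereas 3-reach requires $2f+1$ [6], [7].

**Example 2 (Feasible only synchronously).** Let $\mathcal F=\mathcal F_1$. Take the complete directed graph on $K=\{a,b,c,d\}$. Add nodes $u,z$ and the edges
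$$a\to u,\quad b\to u,\quad u\to z,\quad c\to z,\quad d\to z,\quad z\to a.$$
The sets $\mathsf{alt}_u(\{a\},\{b\})=\{u\}$ and $\mathsf{alt}_c(\{a\},\{b\})=\{c,d\}$ are disjoint, so the instance is asynchronously infeasible.

Suppose that $(L_0,L_1)$ is a split and that some $L_i$ misses $K$.

- If $z\in L_i$, then (S1) forces $F\cup F_i=\{c,d\}$, then $u\in L_i$, and then $a\in L_i$, a contradiction.
- If $L_i=\{u\}$, then $F\cup F_i=\{a,b\}$. The path $z\to a\to u$ lies in $G-F$ or in $G-F_i$, so $z$ is eligible, a contradiction.

Thus each $L_i$ meets $K$, and by (S1) it contains $K\setminus(F\cup F_i)$. Since $|K|=4$, the two sets intersect. So there is no split.

**Example 3 (Virtual edges are needed).** Take the five-node instance of Section I, and let $K=\{a,b,c\}$. Suppose that $(L_0,L_1)$ is a split.

Node $x$ lies in no faulty set, so (S1) gives $L_i\supseteq K\setminus(F\cup F_i)$ for both $i$. Disjointness then forces $F,F_0,F_1$ to contain one node of $K$ each, all different. One of these three sets is $\{a\}$. Node $x$ is adjacent to all of $K$ and has paths to $b$ and $c$ in $G-\{a\}$.

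- If $F=\{a\}$, then $x$ belongs to both $L_0$ and $L_1$, since it is not eligible.
- Otherwise we may assume $F_1=\{a\}$. Then $a\in L_0$, and $L_1$ contains a node $t\in\{b,c\}$. The path from $x$ to $t$ forces $x\in L_1$. The virtual edge $(x,t)$ followed by the edge $(t,a)$ then forces $x\in L_0$.

Both cases contradict disjointness, so the instance is synchronously feasible. If $H$ were replaced by $G-F$ in Definition 4.2, however, the sets $\{a\}$ and $\{b,x\}$ would form a split for the frame $(\{c,p\},\{b\},\{a\})$.

### B. Public links

The following observation, essentially a consequence of [6] and [7], shows that the gains above depend on privacy.

**Proposition B.1.** *Let $\mathcal F=\mathcal F_f$, and let the adversary read all links. In either timing model, $\mathcal I$ is feasible if and only if it satisfies 3-reach.*

*Proof.* Suppose that the sets $L_i=\mathsf{reach}_{u_i}(F\cup F_i)$ are disjoint. They satisfy (S1). The converse in Section IV used the other properties of a split only to let the adversary read certain wires, and it can now read all of them. The error is therefore at least $1/3$ in the synchronous model, and hence in the asynchronous one.

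Now assume 3-reach. By [7, Theorem 4], there is a deterministic asynchronous protocol whose honest outputs lie in the range of the honest inputs and differ by at most $1/4$. Run it repeatedly on the current bits. After each run, a node takes the bit $0$ if its value is below $1/4$, the bit $1$ if its value is above $3/4$, and a fresh coin otherwise.

Unanimity is preserved. Moreover, the first honest value of an iteration excludes one of the first two cases for all honest nodes, before any coin of that iteration is tossed. As in Section III, $R$ iterations give error at most $(1-2^{-n})^R$. ∎
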